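\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp energy bound on algebraic surfaces]{Sharp additive energy bound for points on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a set $X$ of $N$ points on an irreducible real algebraic surface of degree $m\geq2$ in $\R^3$, with at most $\Lambda$ points on any line, satisfies
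\[
    E(X)=\#\{(a,b,c,d)\in X^4:a+b=c+d\}\ll_m(\Lambda+\log N)N^2 .
\]
Both terms are necessary. This sharpens the bound $\Lambda N^{2+\e}$ of Jing and Wu. The estimate holds with arbitrary weights, and so gives a logarithmic $L^4$ bound for eigenfunctions on every flat three-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $X\subset\R^3$, let $E(X)$ be the number of solutions of $a+b=c+d$ in $X$, and put
\[
    K(X)=\sup_{\|f\|_{\ell^2(X)}=1}\ \sum_{a+b=c+d}f(a)f(b)\overline{f(c)f(d)},\qquad K(\varnothing)=0.
\]
Thus $K(X)^{1/4}$ is the best constant in the $\ell^2\to L^4$ inequality for exponential sums with frequencies in $X$. For nonempty $X$,
\[
    E(X)\leq K(X)(\#X)^2,\qquad 1\leq K(X)\leq\#X.
\]
Let $Z(F)$ denote the real zero set of a polynomial $F$. With $\ell$ ranging over affine lines, put
\[
    \Lambda_F(X)=\max\Big\{1,\sup_{\ell\subset Z(F)}\#(X\cap\ell)\Big\},\qquad L(X)=\sup_\ell K(X\cap\ell).
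\]

\begin{theorem}\label{main-thm}
Let $F\in\R[x,y,z]$ be irreducible over $\R$, of degree $m\geq2$. Every nonempty finite $X\subset Z(F)$ satisfies
\begin{equation}\label{main-esti}
    E(X)\ll_m\big(\Lambda_F(X)+\log\#X\big)(\#X)^2.
\end{equation}
More generally,
\begin{equation}\label{main-weighted}
    K(X)\ll_m L(X)+\log\#X.
\end{equation}
\end{theorem}

A line that is not contained in $Z(F)$ meets it in at most $m$ points. Hence $L(X)\leq m\Lambda_F(X)$, and \eqref{main-weighted} implies \eqref{main-esti}.

For surfaces of degree at most $m$, the bound \eqref{main-esti} has the correct order for all sizes of $\#X$ and $\Lambda_F(X)$; see Section \ref{example-section}. An individual surface may do better. The proof shows that the logarithm can be omitted when the Gaussian curvature vanishes identically. We do not know whether it is needed for the sphere.

\medskip

Theorem \ref{main-thm} improves the theorem of Jing and Wu \cite{JW}, who proved
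\[
    E(X)\ll_{m,\e}\Lambda_F(X)(\#X)^{2+\e}
\]
by polynomial partitioning. Their iteration loses a constant factor at each step, and optimizing its parameters replaces $(\#X)^\e$ by $\exp(C\sqrt{\log\#X})$. Hu \cite{Hu} extended their method to other varieties and deduced weighted estimates, again with an $\e$-loss. For the sphere, the theorem of Jing and Wu answered a question of Bourgain and Demeter \cite{BD} and superseded the exponent $2+2/9+\e$ of Mudgal \cite{Mudgal}.

The logarithmic bound was known for the paraboloid, where it follows from the count of right angles by Pach and Sharir \cite{PS}. Herr and Kwak \cite{HK} proved the weighted version for lattice points on the paraboloid. Both arguments apply the Szemer\'edi--Trotter theorem, using the fact that a paraboloid meets its translates in curves that project to lines. For rational points on the parabola and the circle, logarithmic sixth moment bounds were obtained recently in \cite{DFGGL,LY}.

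\medskip

Since a sphere contains no line, Theorem \ref{main-thm} has the following consequence. To our knowledge, neither estimate was known even with a larger power of the logarithm.

\begin{corollary}
Every set $X$ of $N$ points on a sphere in $\R^3$ satisfies $E(X)\ll N^2\log(2N)$. If $\psi$ is a Laplace eigenfunction on a flat three-dimensional torus with normalized measure, and its eigenvalue has multiplicity $N$, then
\[
    \|\psi\|_{L^4}\ll(\log 2N)^{1/4}\|\psi\|_{L^2}.
\]
The implicit constants are absolute.
\end{corollary}

In positive curvature the argument does not need an algebraic equation.

\begin{theorem}\label{smooth-thm}
Let $\Sigma$ be a compact subset of a $C^3$ surface in $\R^3$ with positive Gaussian curvature. Then $K(X)\ll_\Sigma\log(2\#X)$ for every nonempty finite $X\subset\Sigma$.
\end{theorem}

\subsection{Examples}\label{example-section}
Two standard examples account for the two terms in \eqref{main-esti}.

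\medskip

{\bf 1. $Z(x^2+y^2-z)$.} Let $X=\{(i,j,i^2+j^2):i,j\in\Z,\ |i|,|j|\leq3n\}$, so that $\Lambda_F(X)=1$. Every lattice rectangle lifts to a parallelogram. Take a corner in $[-n,n]^2$ and sides $kv$, $lv^\perp$, where $v$ is primitive and $1\leq k,l\leq n/|v|$. This gives
\[
    E(X)\gg n^2\sum_{\substack{v\text{ primitive}\\ |v|\leq n}}\frac{n^2}{|v|^2}\gg(\#X)^2\log\#X.
\]

{\bf 2. $Z(x^2-z)$.} Let $X=\{(i,j,i^2):1\leq i\leq n,\ 1\leq j\leq\Lambda\}$, so that $\Lambda_F(X)=\Lambda$. Each difference $(0,s,0)$ with $|s|\leq\Lambda/2$ occurs at least $\#X/2$ times. Hence $E(X)\gg\Lambda(\#X)^2$.

\subsection{Outline of the proof}
The main point is an iteration with constant one. To describe it, suppose that $X$ lies on the paraboloid, and consider only the rectangles of one orientation. Let $d_X(t)$ count the representations of $t$ as a difference. A line parallel to $t$ cuts $X$ into $X_1$ and $X_2$ without separating any of these pairs, so
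\begin{equation}\label{model-CS}
    \frac{d_X(t)^2}{\#X}\leq\frac{d_{X_1}(t)^2}{\#X_1}+\frac{d_{X_2}(t)^2}{\#X_2}.
\end{equation}
Now cut alternately in the directions of the two sides. The only terms that \eqref{model-CS} does not account for are degenerate rectangles $a,a,b,b$. Such a term is lost when $a$ is separated from $b$, and its cost is the reciprocal of the size of their last common cell. These costs add up like a harmonic series, even after summing over all orientations.

On a general surface, the orientation of a parallelogram drifts as one of its sides is moved. The drift is proportional to the distance travelled, so it is summable over dyadic scales. Section \ref{key-section} carries this out with soft cuts, for parallelograms whose sides stay away from the asymptotic directions.

The rest of the proof reduces to that situation while losing only a constant factor in total. In Section \ref{prelim-section} we prove three lemmas that pass to a subset of $X$ with comparable $K$. In Section \ref{proof-section}, a bounded number of applications of these lemmas leads to a small perturbation of an elliptic or hyperbolic paraboloid. A Whitney decomposition then deals with the asymptotic directions.

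Several ideas have earlier sources. Applying Cauchy--Schwarz to the two sides of a parallelogram in turn is the mechanism of \cite{JW}. Our soft cuts are modelled on Eldan's stochastic localization \cite{Eldan} and on heat-flow monotonicity \cite{BBCH}. Localization of parallelograms, with entropy as the cost, also appears in the work of Wang and Xiong \cite{WX} on irrational tori. The interlacing property and the signed cancellation in Lemma \ref{ordered-lem} are due to Cushman, Demeter and Wu \cite{CDW}. Decomposing first according to the Hessian determinant and then along a nearby developable surface follows the plan of Li and Yang \cite{LiYang}.

\subsection{Communication with AI}
The proofs and the text were produced by an AI system and have not been refereed.

\bigskip

\noindent{\bf Notation.}
The relations $A\ll B$ and $A=O(B)$ mean $|A|\leq CB$, and $A\asymp B$ means $A\ll B\ll A$. Subscripts record the dependence of $C$. The positive constants $c,C$ may change between occurrences. We write $\pi(x,y,z)=(x,y)$ and $\D_M=\{\zeta\in\mathbb C:|\zeta|<M\}$. The Hessian of a function $\varphi$ is $H$, and its value at $a$ is the bilinear form $H_a$.

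\section{Preliminary results}\label{prelim-section}

\subsection{Algebraic inputs}
We use B\'ezout's theorem in two forms. Coprime polynomials of degrees $m,n$ in three variables define a complex curve of total degree at most $mn$. Distinct irreducible curves of degrees $m,n$ share at most $mn$ points.

A holomorphic function $g$ on a disc or bidisc is \emph{algebraic of degree at most $n$} if $G(\zeta,g(\zeta))\equiv0$ for some nonzero polynomial $G$ of degree at most $n$. By elimination, bounded degree is preserved by arithmetic operations, differentiation, composition, restriction to a line, and solving for an implicit function. In one variable, such a function is constant or takes each value at most $n$ times. We call $g$ \emph{pure} if it has no zeros or vanishes identically.

A semialgebraic function $g:\R\to\R$ of bounded complexity is analytic and algebraic of bounded degree on each of boundedly many intervals, which cover $\R$ apart from their endpoints; see \cite{BPR}. Let $\cS$ consist of these endpoints and the real parts of the isolated zeros, poles and branch points of the algebraic functions involved. Then $\#\cS$ is bounded. For each $x\notin\cS$, the function $g$ extends to a pure holomorphic function on the disc of radius $\dist(x,\cS)$ about $x$. We call $\cS$ the \emph{exceptional set} of $g$.

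\begin{lemma}\label{harnack-lem}
Let $g$ be holomorphic, pure and algebraic of degree at most $n$ on $\D_M^k$, where $k\in\{1,2\}$. Then $|\nabla g|\ll_n|g|/M$ on $\D_{M/2}^k$.
\end{lemma}

\begin{proof}
We may assume that $g$ has no zeros. Restrict it to a disc of radius $M/2$ in a coordinate line, centered at the given point $\zeta$. By Bloch's theorem \cite[Chapter XII]{Conway}, the image of $\log g$ contains a disc of radius $cM|g'(\zeta)/g(\zeta)|$. If this radius exceeded $\pi(n+1)$, then $g$ would be nonconstant and would take some value $n+1$ times.
\end{proof}

\subsection{Technical lemmas}
The quantities $K$ and $L$ are monotone under inclusion and invariant under invertible affine maps. From now on $f\geq0$ is a function on $X$ with $\|f\|_2=1$. The supremum $K(X)$ is attained by such a function, which we call \emph{extremal}. For $U,V\subset X$, put
\[
    \mu(U)=\sum_{a\in U}f(a)^2,\qquad d_{U,V}(t)=\sum_{\substack{a\in U,\ b\in V\\ a-b=t}}f(a)f(b),\qquad d_U=d_{U,U}.
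\]
With norms and inner products taken in $\ell^2(\R^3)$,
\begin{equation}\label{holder}
    \|d_{U,V}\|^2=\langle d_U,d_V\rangle\leq K(U)^{1/2}K(V)^{1/2}\mu(U)\mu(V).
\end{equation}
The triangle inequality and \eqref{holder} give $K(\bigcup X_i)^{1/2}\leq\sum K(X_i)^{1/2}$. So we may always split $X$ into boundedly many classes and keep the best one.

A \emph{parallelogram} is a triple $P=(a,t,u)$ whose vertices $a$, $a+t$, $a+u$, $a+t+u$ lie in $X$. We allow $t$ and $u$ to vanish. Its \emph{weight} $f(P)$ is the product of the four values of $f$. The total weight is $\|d_X\|^2\leq K(X)$. The parallelograms with a side joining $U$ to $V$ have total weight at most $8\langle d_{U,V},d_X\rangle$.

\begin{lemma}\label{curve-lem}
If $X$ lies on a complex algebraic curve of degree at most $n$, then $K(X)\ll_nL(X)$.
\end{lemma}

\begin{proof}
We may assume that the curve $\Gamma$ is irreducible. If it is a line, then $X$ is collinear. Otherwise $\Gamma\neq\Gamma+t$ for $t\neq0$, since a curve invariant under $t$ contains a line. Each $t\neq0$ then has at most $n^2$ representations, and Cauchy--Schwarz gives $\|d_X\|^2\leq1+n^2$.
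\end{proof}

In the next three proofs, $f$ is extremal and $K=K(X)$, for the set $X$ that remains after the preliminary splitting.

\begin{lemma}\label{dyadic-lem}
Let $\cS\subset\R$ with $1\leq\#\cS\leq n$, and let $M\geq1$. Suppose that no point of $X$ has its first coordinate in $\cS$. Then there is an interval $I$ of positive length with
\[
    \dist(I,\cS)\geq M|I|,\qquad K(X)\ll_{n,M}K(X\cap\{x\in I\}).
\]
\end{lemma}

\begin{proof}
Let $X_k$ be the part of $X$ with $2^k\leq\dist(x,\cS)<2^{k+1}$. After splitting, all first coordinates have the same nearest point in $\cS$ and lie on the same side of it, and all $k$ that occur have the same parity. The two diagonals of a parallelogram have the same sum, so the largest $k$ on each is the same. Hence some side lies in a single $X_k$. With $K_0=\max K(X_k)$, we get
\[
    K\leq8\sum_k\langle d_{X_k},d_X\rangle\leq8(K_0K)^{1/2}.
\]
Thus $K\ll K_0$, and it remains to cut the best $X_k$ into $O(M)$ pieces.
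\end{proof}

\begin{lemma}\label{whitney-lem}
Let $\gamma\in C^2(I)$ satisfy $\sup|\gamma''|\leq2\inf|\gamma''|$, and put $h=y-\gamma(x)$. Suppose that $x\in I$ and $h\neq0$ on $X$. For every $\e>0$ there is $X'\subset X$ with $K(X)\ll_\e K(X')$, such that $h$ is constant up to a factor $1+\e$ on the convex hull of $X'$.
\end{lemma}

\begin{proof}
If $\gamma$ is affine, use $h$ as the first coordinate in Lemma \ref{dyadic-lem}. Otherwise, scale $y$ so that $1\leq\gamma''\leq2$. Partition $X$ into the boxes
\[
    \theta=X\cap\{n\ell\leq x<(n+1)\ell,\ \ \ell^2\leq|h|<4\ell^2\},\qquad\ell=2^k,\quad k,n\in\Z.
\]
After splitting, $h$ has one sign and $k,n$ are fixed modulo $5$. Let $K_0=\max K(\theta)$. Let $B_\theta$ consist of the points in boxes with smaller $k$ whose first coordinate is within $3\ell$ of $[n\ell,(n+1)\ell]$.

Consider a parallelogram $(a,t,u)$ and a vertex whose box $\theta$ has the largest $k$. The alternating sum of $y$ over the vertices vanishes, and that of $h$ has modulus at most $8\ell^2$. Since $\gamma''\geq1$, this gives $|t_1u_1|\leq8\ell^2$. So one of the two adjacent vertices lies in $\theta\cup B_\theta$, and
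\begin{equation}\label{whitney-split}
    K\ll(K_0K)^{1/2}+\sum_\theta\langle d_{\theta,B_\theta},d_X\rangle.
\end{equation}

Suppose that $b\in B_\theta$ and $v=a'-b'$ with $a'\in\theta$, $b'\in B_\theta$. Then $|v_1|\leq4\ell$ and
\[
    v_2-\gamma'(b_1)v_1=h(a')-h(b')+O(\ell|v_1|),\qquad|h(a')-h(b')|\asymp\ell^2.
\]
It follows that $v_1^2+|v_2-\gamma'(b_1)v_1|\asymp\ell^2$. Thus $b$ and $v$ determine $\ell$, and then $\theta$, up to $O(1)$ choices. By \eqref{holder} and Cauchy--Schwarz, the sum in \eqref{whitney-split} is at most
\[
    (K_0K)^{1/4}\Big(\sum_\theta\mu(B_\theta)\sum_{v\in\theta-B_\theta}d_X(v)^2\Big)^{1/2}\ll K_0^{1/4}K^{3/4}.
\]
Hence $K\ll K_0$.

Finally, take a first coordinate $x_0$ from the best box, and write $x=x_0+\ell\xi$ and $y=\gamma(x_0)+\gamma'(x_0)\ell\xi+\ell^2\eta$. In these coordinates the box is bounded and $h/\ell^2$ is $O(1)$-Lipschitz. Cutting into squares of side $c\e$ finishes the proof.
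\end{proof}

The next lemma concerns surfaces that are close to developable. Under the same interlacing property, \cite{CDW} proves a square function estimate with a polylogarithmic loss. For the weaker conclusion needed here, no loss occurs.

\begin{lemma}\label{ordered-lem}
Let $\beta$ be convex or concave on an interval containing $p_1<\dots<p_n$, and put $\lambda_p(x,y,z)=z-px-\beta(p)y$. Suppose that $X=\bigsqcup X_i$ and that
\[
    \lambda_{p_i}(a)<\lambda_{p_i}(b)\qquad\text{for all }a\in X_i,\ b\in X\setminus X_i.
\]
Then $K(X)\ll\max K(X_i)$.
\end{lemma}

\begin{proof}
Put $K_0=\max K(X_i)$, and write $\iota(a)=i$ for $a\in X_i$. Call a parallelogram \emph{generic} if its vertices have four distinct indices. With $f_i=f1_{X_i}$, the other parallelograms have total weight
\[
    \Delta\ll\sum_i\big(\langle d_{X_i},d_X\rangle+\langle f_i*f_i,f*f\rangle\big)\ll(K_0K)^{1/2}.
\]

Let $(a,t,u)$ be generic. The function $p\mapsto\lambda_p(t)$ is positive at the parameters of $a$ and $a+u$, and negative at those of the other two vertices. It is convex or concave, so these four signs do not alternate. The same applies to $u$. Thus neither pair of opposite sides interlaces, and so the diagonals do. If $v_1,\dots,v_4$ are the vertices in increasing order of index, then
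\begin{equation}\label{interlace}
    v_2-v_1=v_3-v_4,\qquad v_4-v_1=v_3-v_2.
\end{equation}

For $U\subset X$, define
\[
    s_U(t)=\sum_{a,b\in U,\ a-b=t}\sgn\big(\iota(a)-\iota(b)\big)f(a)f(b).
\]
By \eqref{interlace}, generic parallelograms $(a,t,u)$ and $(a,u,t)$ enter $\|s_U\|^2$ with opposite signs. Hence $\|s_U\|^2\leq\Delta$. If every index in $U$ is smaller than every index in $V$, then each generic parallelogram counted by $\langle s_U,s_V\rangle$ has a negative sign, by the first identity in \eqref{interlace}. Therefore
\[
    \|d_{U,V}\|^2=\langle d_U,d_V\rangle\leq2\Delta-\langle s_U,s_V\rangle\leq3\Delta.
\]

Choose $i$ so that $U=\bigcup_{j<i}X_j$ and $V=\bigcup_{j>i}X_j$ both have mass at most $1/2$. Then $\|d_U+d_V\|^2\leq K/2+6\Delta$. By the last display and \eqref{holder}, we also have $\|d_X-d_U-d_V\|\ll(K_0K)^{1/4}$. So
\[
    K^{1/2}\leq(K/2)^{1/2}+O\big((K_0K)^{1/4}\big),
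\]
which gives $K\ll K_0$.
\end{proof}

Lemmas \ref{dyadic-lem} and \ref{whitney-lem} allow us to move away from the complex zeros of any polynomial.

\begin{corollary}\label{flat-cor}
Let $q\in\R[x,y]$ be nonzero, of degree at most $n$. There is a plane algebraic curve $\Gamma$ of degree $O_n(1)$ with the following property. If $\pi(X)\cap\Gamma=\varnothing$ and $M\geq1$, then there are $X'\subset X$ and an invertible real affine map $T$, preserving the direction of the $y$-axis, such that
\[
    K(X)\ll_{n,M}K(X'),\qquad\pi(X')\subset T([-1,1]^2),
\]
and $q\circ T$ has no zeros in $\D_M^2$.
\end{corollary}

\begin{proof}
In suitable temporary linear coordinates, $q$ has constant leading coefficient in $y$. Order its roots lexicographically, and let $\gamma_i(x),\eta_i(x)$ be their real and imaginary parts. These functions are semialgebraic of bounded complexity, and
\[
    q^2=c\prod_i\big((y-\gamma_i(x))^2+\eta_i(x)^2\big).
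\]
Let $\cS$ be the union of $\{0\}$ and the exceptional sets of all $\gamma_i,\gamma_i'',\eta_i$. Choose $\Gamma$ to contain $\cS\times\R$ and the graphs of the $\gamma_i$.

Fix a small $\e>0$. By Lemmas \ref{dyadic-lem} and \ref{harnack-lem}, we may restrict $x$ to an interval on which every $\gamma_i''$ and $\eta_i$ is constant up to a factor $1+\e$. Apply Lemma \ref{whitney-lem} to each $\gamma_i$ in turn, and call the resulting set $X'$. Then $q/q_0=1+O_n(\e)$ on the convex hull of $\pi(X')$, for some constant $q_0\neq0$. By continuity, the same holds on a slightly larger convex body.

By John's theorem, there is an affine map $T$ such that this body lies between the images of the discs of radii $1/2$ and $1$ about the origin. Composing with a rotation, we can make $T$ preserve the original $y$-direction. All norms on polynomials of degree at most $n$ are equivalent, so $q\circ T/q_0=1+O_{n,M}(\e)$ on $\D_M^2$. Now take $\e$ small.
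\end{proof}

\section{Parallelograms with transverse sides}\label{key-section}

This section contains the estimate that produces the logarithm.

\begin{proposition}\label{key-prop}
Let $A\geq1$ and $0<\delta\leq\delta_0(A)$. Let $\Omega\subset\R^2$ be a convex set of diameter at most $1$ containing $0$. Let $\varphi$ be a $C^3$ function satisfying
\[
    |H|\leq A,\qquad|\det H|\geq A^{-1},\qquad|D^3\varphi|\leq\delta
\]
on $\Omega$, and put $\cT=\{t\in\R^3:|H_0(\pi t,\pi t)|\geq A^{-1}|\pi t|^2\}$. If $X$ consists of $N$ points on the graph of $\varphi$ over $\Omega$, then for every $f\geq0$ with $\|f\|_2=1$,
\[
    \sum_{t\in\cT}d_X(t)^2\ll_A\log(2N)+\delta^{100}K(X).
\]
\end{proposition}

\begin{proof}
All constants may depend on $A$. We write $K=K(X)$, and we use the same letter for a point or vector and its projection. Lengths and directions are measured in the plane, but equality of two differences always means equality in $\R^3$.

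\medskip

\noindent{\bf Step 1: the frame of a parallelogram.}

For $t\neq0$ in $X-X$, let $X_t=X\cap(X-t)$. The function $g_t(x)=\varphi(x+t)-\varphi(x)$ is defined on the convex set $\Omega\cap(\Omega-t)$ and is constant on $X_t$. It satisfies
\begin{equation}\label{gradient}
    \nabla g_t(x)=H_xt+O(\delta|t|^2),\qquad|D^2g_t|\ll\delta|t|.
\end{equation}
Hence $n_t=\nabla g_t/|\nabla g_t|$ is $O(\delta)$-Lipschitz.

A \emph{frame} is a pair $\omega=(e_0,e_1)$ of unit vectors, each defined up to sign. The distance $|\omega-\omega'|$ is $\max_i|e_i-e_i'|$, with the best choice of signs. To a parallelogram $P=(a,t,u)$ with $(t,u)\neq(0,0)$ we attach the frame $\omega(P)$ with $e_0\perp t$ and $e_1\perp u$. If $u=0$ we take $e_1=n_t(a)$, and if $t=0$ we take $e_0=n_u(a)$. In these two cases we call $P$ \emph{degenerate}. By Rolle's theorem, whenever $t\neq0$,
\begin{equation}\label{rolle}
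    e_1=\pm n_t(x)\quad\text{for some $x$ on the segment }[a,a+u].
\end{equation}
The symmetric statement holds for $e_0$ when $u\neq0$.

By \eqref{gradient} and \eqref{rolle}, there is $\vartheta=\vartheta(A)>0$ such that $|\det\omega(P)|\geq\vartheta$ whenever $t\in\cT\setminus\{0\}$. Below we only use frames with $|\det\omega|\geq\vartheta/2$.

\medskip

\noindent{\bf Step 2: the localizing weights.}

Let $\nu$ be the sum of Lebesgue measure on $B(0,2)$ and a point mass $f(a)^2+N^{-1}$ at each $a\in X$. Its total mass is $O(1)$. Given a frame, extend $e_i$ to all $i\geq0$ with period two. For $j\geq1$ and $z=(z_0,\dots,z_j)\in\R^{j+1}$, put
\[
    \Phi_j(x,z)=\prod_{i=0}^j\tfrac12e^{-|z_i-2^ie_i\cdot x|},\qquad W_j(z)=\int\Phi_j(x,z)\,d\nu(x).
\]
With $v$ running over the four vertices of $P$, counted with multiplicity, define
\[
    \Psi_j^\omega(P)=\int\frac{\prod_v\Phi_j(v,z)^{1/2}}{W_j(z)}\,dz.
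\]
This does not depend on the signs of $e_0$ and $e_1$.

Fix a vertex $a$ and substitute $z_i=2^ie_i\cdot a+\zeta_i$. Regarding the $\zeta_i$ as independent random variables with density $\frac12e^{-|\zeta|}$, we obtain $\Psi_j^\omega(P)=\EE I^\omega$, where
\[
    I^\omega=\frac{\prod_vG(v)^{1/2}}{\int G\,d\nu},\qquad
    G(x)=G^\omega(x)=\exp\sum_{i=0}^j\big(|\zeta_i|-|\zeta_i-2^ie_i\cdot(x-a)|\big).
\]
We need three properties of $G$.
\begin{enumerate}
\item[(i)] We have $G(a)=1$ and $\EE G(x)=1$, and $\log G$ is $2^{j+1}$-Lipschitz. In particular, $\int_{B(v,2^{-j})}G\,d\nu\gg4^{-j}G(v)$ for $v\in X$.
\item[(ii)] We have $|\log G^\omega(x)-\log G^{\omega'}(x)|\leq2^{j+1}|x-a|\,|\omega-\omega'|$.
\item[(iii)] For each $R>0$ there is an event $\mathcal G_R$ of probability $1-O(e^{-cR})$ on which $G^\omega(x)\leq e^{-c_0R}$ for all $\omega$ and all $|x-a|\geq R2^{-j}$. Here $c_0=c_0(A)\in(0,1)$.
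\end{enumerate}
The first two are immediate. For (iii), let $s=2^j|x-a|\geq R$. Since $|\det\omega|\geq\vartheta/2$, we can choose $c_0$ so that
\[
    2^j|e_j\cdot(x-a)|+2^{j-1}|e_{j-1}\cdot(x-a)|\geq3c_0s.
\]
Fix $k\geq2$ with $2^{1-k}\leq c_0$. The terms of $\log G(x)$ with $i\leq j-k$ add up to at most $c_0s$. Each remaining term is at most $2|\zeta_i|-2^i|e_i\cdot(x-a)|$. So we may take $\mathcal G_R=\{2\sum_{i>j-k}|\zeta_i|\leq c_0R\}$.

We claim that, for $R\geq1$,
\begin{equation}\label{long}
    \Psi_j^\omega(P)\ll4^je^{-cR}\qquad\text{if }\diam P\geq R2^{-j},
\end{equation}
and that, for every $P$,
\begin{equation}\label{stable}
    \Psi_j^\omega(P)\leq\big(1+CR|\omega-\omega'|\big)\Psi_j^{\omega'}(P)+C16^je^{-cR}\qquad\text{if }|\omega-\omega'|\leq R^{-1}.
\end{equation}
By (i), $I^\omega\ll4^jG(v)^{1/2}$ for each of the three vertices $v$ that remain after removing $a$. Hence $\EE(I^\omega)^2\ll16^j$. It follows that $\Psi_j^\omega(P)\ll4^j$, and that the complement of $\mathcal G_R$ contributes $O(4^je^{-cR})$ to $\Psi_j^\omega(P)$. Taking $a$ and $v$ at distance $\diam P$ and using (iii), we get \eqref{long}.

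For \eqref{stable}, we may therefore assume that all vertices lie in $B=B(a,R2^{-j})$. On $B$ we have $G^\omega/G^{\omega'}=1+O(R|\omega-\omega'|)$ by (ii). On $\mathcal G_R$, properties (i) and (iii) give
\[
    \int_{B^c}G^{\omega'}d\nu\ll4^je^{-cR}\int_BG^{\omega'}d\nu.
\]
So $I^\omega\leq(1+CR|\omega-\omega'|)(1+C4^je^{-cR})I^{\omega'}$ on $\mathcal G_R$, and \eqref{stable} follows.

\medskip

\noindent{\bf Step 3: passing to the next scale.}

Put
\[
    R_j=(2^j/\delta)^{1/4},\qquad\e_j=16^je^{-cR_j},\qquad\vartheta_j=\vartheta-\sum_{1\leq i<j}R_i^{-1}.
\]
Since $\delta$ is small, $\vartheta_j\geq\vartheta/2$. Let $\cP_j$ be the set of parallelograms with $(t,u)\neq(0,0)$ and $|\det\omega(P)|\geq\vartheta_j$. Define
\begin{align*}
    S_j&=\sum_{P\in\cP_j}f(P)\Psi_j^{\omega(P)}(P),\\
    D_j&=\sum_{\substack{P\in\cP_j\text{ degenerate}\\ \diam P\leq R_j2^{-j}}}\min\{1,2^j\diam P\}\,f(P)\Psi_j^{\omega(P)}(P).
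\end{align*}
We will prove that
\begin{equation}\label{recurrence}
    S_j\leq(1+CR_j^{-1})S_{j+1}+CD_j+C\e_jK.
\end{equation}
Assume that $j+1$ is even, so that $e_{j+1}=e_0$. The other case is the same with $t$ and $u$ exchanged. Since $\int W_{j+1}\,dz_{j+1}=W_j$, Cauchy--Schwarz gives, for any $J\geq0$,
\begin{equation}\label{CS}
    \frac1{W_j}\Big(\int J\,dz_{j+1}\Big)^2\leq\int\frac{J^2}{W_{j+1}}\,dz_{j+1}.
\end{equation}

First consider $P=(a,0,u)$, with its own frame. The functions $J_j=(\Phi_j(a,z)\Phi_j(a+u,z))^{1/2}$ satisfy $\int J_{j+1}\,dz_{j+1}\geq e^{-2^j|u|}J_j$. So \eqref{CS} gives $\Psi_{j+1}(P)\geq e^{-2^{j+1}|u|}\Psi_j(P)$, and hence
\[
    \Psi_j(P)\leq\Psi_{j+1}(P)+2\min\{1,2^j|u|\}\Psi_j(P).
\]
By \eqref{long}, the contribution of these parallelograms to $S_j$ exceeds their contribution to $S_{j+1}$ by at most $2D_j+C\e_jK$.

Now consider $t\neq0$. Take a randomly translated grid of squares of side $R_j^22^{-j}$. If $|u|\leq R_j2^{-j}$, it separates $a$ from $a+u$ with probability at most $2/R_j$. Using \eqref{long} for longer $u$, we can fix a grid for which the separated parallelograms contribute at most $2S_j/R_j+C\e_jK$ to $S_j$. The others fall into the disjoint families
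\[
    \mathcal F=\{(a,t,a'-a):a,a'\in X_t\cap Q\},
\]
indexed by $t\neq0$ and a square $Q$ of the grid.

By \eqref{rolle}, the frames in one family differ by $O(\delta R_j^22^{-j})=O(R_j^{-2})$. So a family that meets $\cP_j$ is contained in $\cP_{j+1}$. Fix such a family, let $\omega$ be one of its frames, and put
\[
    J_j(z)=\sum_{a\in X_t\cap Q}f(a)f(a+t)\big(\Phi_j(a,z)\Phi_j(a+t,z)\big)^{1/2}.
\]
Because $e_{j+1}\cdot t=0$, the new factor in $\Phi_{j+1}$ is the same at $a$ and at $a+t$. Thus $\int J_{j+1}\,dz_{j+1}=J_j$ exactly. Integrating \eqref{CS} gives the analogue of \eqref{model-CS}:
\[
    \sum_{P\in\mathcal F}f(P)\Psi_j^\omega(P)\leq\sum_{P\in\mathcal F}f(P)\Psi_{j+1}^\omega(P).
\]
By \eqref{stable} with $R=R_j$, we may replace $\omega$ by $\omega(P)$ on both sides. The cost is a factor $1+O(R_j^{-1})$ and an error $O(\e_j\sum_{P\in\mathcal F}f(P))$. Summing over the families and absorbing $2S_j/R_j$ proves \eqref{recurrence}.

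By \eqref{long}, $S_j\to0$ as $j\to\infty$. Also $\sum R_j^{-1}\ll1$ and $\sum\e_j\ll\delta^{100}$. Finally, $\Psi_1^\omega\gg1$ by (i), and $d_X(0)=1$. Iterating \eqref{recurrence} therefore gives
\begin{equation}\label{iterated}
    \sum_{t\in\cT}d_X(t)^2\ll1+S_1\ll1+\sum_jD_j+\delta^{100}K.
\end{equation}

\medskip

\noindent{\bf Step 4: the degenerate parallelograms.}

It remains to show that $\sum D_j\ll\log(2N)$. A degenerate parallelogram has vertices $a,a,b,b$ and weight $f(a)^2f(b)^2$. Its frame consists of the directions of $(b-a)^\perp$ and $\nabla\varphi(b)-\nabla\varphi(a)$, in one of two orders. We treat each order separately.

Let $r$ be the power of two with $r\leq|a-b|<2r$, and put $c_1=c_0/4$. The terms of $D_j$ are symmetric in $a$ and $b$. At the cost of a factor two, we may therefore keep only the pairs with $\nu(B(a,c_1r))\leq\nu(B(b,c_1r))$. For these pairs,
\[
    \rho=\rho(a,r):=\frac{\nu(B(a,3r))}{\nu(B(a,c_1r))}\geq2.
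\]

Fix $a,r,j$, and put $R=2^jr$. Only $R\leq R_j$ occurs in $D_j$, so $\delta r(1+R)\ll1$. Sort the points $b$ into $O(1+R)$ sectors about $a$, each of angle at most $(1+R)^{-1}$. By \eqref{gradient}, the frames in one sector differ by $O((1+R)^{-1})$. By (ii), the corresponding functions $G$ are comparable on $B(a,2r)$. Using one of them for the whole sector, we get
\[
    \sum_{b\text{ in the sector}}f(b)^2\,\Psi_j^{\omega(P)}(P)\ll\EE\,\frac{\int_{r\leq|x-a|<2r}G\,d\nu}{\int_{|x-a|<2r}G\,d\nu}.
\]
The quotient is always at most $1$. On $\mathcal G_R$, its numerator is at most $e^{-c_0R}\nu(B(a,3r))$. By (i), its denominator is at least $e^{-2c_1R}\nu(B(a,c_1r))$. So the expectation is $O(\min\{1,\rho e^{-cR}\})$.

Sum over the sectors and over $j$, and use $\min\{1,2R\}(1+R)\ll R$. The total contribution of $(a,r)$ to $\sum D_j$ is
\[
    \ll f(a)^2\sum_{R\in2^\Z}R\min\{1,\rho e^{-cR}\}\ll f(a)^2\log\rho(a,r).
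\]
Finally, the sum over $r$ telescopes:
\[
    \sum_{r\in2^\Z}\log\rho(a,r)\ll\log\frac{\nu(\R^2)}{\nu(\{a\})}\ll\log(2N).
\]
Summing over $a$ and returning to \eqref{iterated} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth-thm}]
Cover $\Sigma$ by finitely many graphs over small discs. After parabolic rescaling, each satisfies the hypotheses of Proposition \ref{key-prop} with $\cT=\R^3$, with a fixed $A$, and with $\delta$ as small as we wish. For extremal $f$, the term $\delta^{100}K$ can then be absorbed into the left side.
\end{proof}

For negative curvature we need a bilinear form of the proposition. Define
\[
    \tau_\varphi(a,b)=\max\{|H_a(w,w)|,|H_b(w,w)|\},\qquad w=\big(\nabla\varphi(b)-\nabla\varphi(a)\big)^\perp.
\]

\begin{corollary}\label{bilinear-cor}
Suppose that $|H|,|D^3\varphi|\leq A$ and $|\det H|\geq A^{-1}$ on a square of side at most $A$, and let $X$ consist of $N$ points on the graph. Take two subsquares of side $\delta\leq\delta_1(A)$, containing points $a$ and $b$ respectively, with $\tau_\varphi(a,b)\geq A^{-1}$. If $U,V\subset X$ lie over these subsquares, then
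\[
    \|d_{U,V}\|^2\ll_AK(X)^{1/2}\big(\log(2N)+\delta^{100}K(X)\big)^{1/2}\mu(U)\mu(V).
\]
\end{corollary}

\begin{proof}
We have $|w|\asymp_A1$, and by symmetry we may assume that $|H_a(w,w)|\geq A^{-1}$. Let $t\neq0$ lie in both $U-U$ and $V-V$. Then $t_3$ equals both $\nabla\varphi(a)\cdot\pi t$ and $\nabla\varphi(b)\cdot\pi t$, up to errors $O_A(\delta|\pi t|)$. So $\pi t$ makes an angle $O_A(\delta)$ with $\pm w$, and $|H_a(\pi t,\pi t)|\gg_A|\pi t|^2$.

Apply Proposition \ref{key-prop} to $U$ and the function $x\mapsto(2\delta)^{-2}\varphi(a+2\delta x)$. It gives
\[
    \sum_{t\in V-V}d_U(t)^2\ll_A\big(\log(2N)+\delta^{100}K(X)\big)\mu(U)^2.
\]
Now apply Cauchy--Schwarz to $\|d_{U,V}\|^2=\langle d_U,d_V\rangle$.
\end{proof}

\section{Proof of the main theorem}\label{proof-section}

Call a smooth real function $\varphi$ on $B(0,1/\e)$ an \emph{$\e$-model} if $|D^2(\varphi-Q)|\leq\e$ and $|D^3\varphi|\leq\e$, where $Q=(x^2+y^2)/2$ or $Q=xy$. In the second case we impose one more condition. Let $e(p)=(1,\sigma(p))$ be the null vector of $H_p$ with $\sigma=O(\e)$, and put $k=D^3\varphi(e,e,e)$. We require that
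\begin{equation}\label{flecnode}
    |k-\kappa|\leq\e|\kappa|\quad\text{on }B(0,1/\e)
\end{equation}
for some constant $\kappa$, possibly zero, and likewise with $x$ and $y$ exchanged. Theorem \ref{main-thm} will be deduced from the case of models.

\begin{proposition}\label{main-prop}
There is an absolute $\e_0>0$ with the following property. If $\e\leq\e_0$, and $X$ consists of $N$ points on the graph of an $\e$-model over $[-\frac14,\frac14]^2$, then $K(X)\ll L(X)+\log(2N)$.
\end{proposition}

\begin{proof}[Proposition \ref{main-prop} implies Theorem \ref{main-thm}]
All constants may depend on $m$, and $M$ is a large constant to be fixed in Step 3. We may apply invertible affine maps. A bounded number of times, we may also replace $X$ by a subset $X'$ with $K(X)\ll L(X)+K(X')$. If no points remain, the theorem is proved.

\medskip

\noindent{\bf Step 1: a holomorphic graph.}

After a linear change of variables and multiplication by a constant, $F$ is monic in $z$ of degree $m$. By B\'ezout's theorem and Lemma \ref{curve-lem}, we may discard the points lying over any plane curve of bounded degree. The discriminant of $F$ in $z$ is nonzero, and we discard the points over its zero set. Near a remaining point, $Z(F)$ is the graph of an analytic function $\varphi$. This function is not affine, because $F$ is irreducible and $m\geq2$. After rotating the plane, $\varphi_{yy}\not\equiv0$ on one such branch.

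Where $\varphi_{yy}\neq0$, let $(1,\sigma_1)$ and $(1,\sigma_2)$ be the complex null vectors of $H$. Let $k_1,k_2$ be the values of the cubic form $D^3\varphi$ on them. The four expressions
\[
    \varphi_{yy},\qquad\det H,\qquad\varphi_{yy}^3(k_1+k_2),\qquad\varphi_{yy}^3k_1k_2
\]
are real polynomials in the derivatives of $\varphi$. By implicit differentiation, each has the form $G/F_z^n$ on $\{F=0\}$, where $G$ is a real polynomial of bounded degree. Let $q$ be the product of the discriminant and the resultants $\operatorname{Res}_z(F,G)$, taken over those $G$ that are not divisible by $F$. Then $q\neq0$, since $F$ is irreducible.

Apply Corollary \ref{flat-cor} to $q$. Over $T(\D_M^2)$, the roots of $F$ are $m$ holomorphic functions that never agree. Keep the points on one of them, and call it $\varphi$. It is real at one real point, and hence at all real points, by conjugation. The four expressions are pure, and $\varphi_{yy}$ has no zeros.

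If $\det H$ has no zeros, then $k_1$ and $k_2$ are holomorphic. They are also pure: either their product has no zeros, or one of them vanishes identically and the other equals their sum. We have thus arranged the following property, which survives restriction and affine changes of variables.
\begin{itemize}
\item[$(*)$] The function $\det H$ is pure. If it has no zeros, then on each of the two null line fields of $H$, the form $D^3\varphi$ vanishes everywhere or nowhere.
\end{itemize}
Changing coordinates by $T$, we may assume that $\pi(X)\subset[-1,1]^2$ and that $\varphi_{yy}$ has no zeros on $\D_M^2$.

\medskip

\noindent{\bf Step 2: a nearly constant Hessian.}

Normalize $\varphi_{yy}(0)=1$. By Lemma \ref{harnack-lem}, on $\D_{400}^2$,
\[
    \varphi=h(x)+g(x)y+\tfrac12y^2+O(M^{-1}),\qquad h=\varphi(\cdot,0),\quad g=\varphi_y(\cdot,0).
\]
Let $\cS$ consist of $\pm1$ and the real parts of the isolated zeros of $g'$ and $h''$. Discard the points with $x\in\cS$, and apply Lemma \ref{dyadic-lem}. We may then assume that $|x-x_0|\leq\ell$ on $X$, where the disc of radius $M\ell$ about $x_0$ lies in $\D_1$, and $g',h''$ are pure on that disc.

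Substitute $x=x_0+\ell\xi$. By Lemma \ref{harnack-lem} and Cauchy's estimates, the Hessian in the variables $(\xi,y)\in\D_{200}^2$ is
\[
    H^*+O(|H^*|/M),\qquad H^*=\begin{pmatrix}\ell^2h''(x_0)&\ell g'(x_0)\\ \ell g'(x_0)&1\end{pmatrix}.
\]
Rotate the plane, divide $\varphi$ by the eigenvalue of $H^*$ of largest modulus, and subtract an affine function. After renaming the variables, $\pi(X)\subset[-2,2]^2$ and
\[
    \varphi=\tfrac12(x^2+sy^2)+O(M^{-1})\quad\text{on }\D_{100}^2,\qquad|s|\leq1.
\]
Put $\delta=|\det H_0|^{1/2}$. By $(*)$ and Lemma \ref{harnack-lem}, $|\det H|\asymp\delta^2$ on $\D_{50}^2$.

\medskip

\noindent{\bf Step 3: small curvature.}

For $M$ large and $(p,y)\in\D_{40}^2$, Rouch\'e's theorem gives a unique solution $x=\chi(p,y)\in\D_{45}$ of $\varphi_x(x,y)=p$. It is holomorphic, and real for real $p,y$. The function $\psi=\varphi(\chi,y)-p\chi$ satisfies $\psi_p=-\chi$ and $\psi_{yy}=\det H/\varphi_{xx}=O(\delta^2)$. Put $\beta_0=\psi(\cdot,0)$ and $\beta=\psi_y(\cdot,0)$. By Taylor's formula and Cauchy's estimates, on $\D_{30}^2$,
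\begin{equation}\label{legendre}
    \psi=\beta_0(p)+\beta(p)y+O(\delta^2),\qquad\chi=-\beta_0'(p)-\beta'(p)y+O(\delta^2).
\end{equation}

For $a\in X$, let $p(a)=\varphi_x(\pi a)\in[-3,3]$, and let $\lambda_p$ be as in Lemma \ref{ordered-lem}. Expanding $\varphi-px$ in $x$ about its minimum, we find that for $p\in[-3,3]$,
\begin{equation}\label{support}
    \lambda_p(a)=\beta_0(p)+\big(\tfrac12+O(M^{-1})\big)(p(a)-p)^2+O(\delta^2).
\end{equation}
We fix $M$ so that the coefficient lies in $[\frac14,1]$. The function $\beta''$ is algebraic of bounded degree. After splitting, all $p(a)$ therefore lie in an interval on which $\beta$ is convex or concave.

If $\delta=0$, group the points by the value of $p(a)$. Each group lies on a line, by \eqref{legendre} and \eqref{support}. Lemma \ref{ordered-lem} gives $K(X)\ll L(X)$, and we are done.

Suppose that $0<\delta\leq c$, with $c$ small. Group the points by $\lfloor p(a)/\delta\rfloor$, and keep one residue class modulo a large constant. For each group, let $p_i$ be one of its values $p(a)$. By \eqref{support}, Lemma \ref{ordered-lem} applies. So we may assume that $|p(a)-p|\leq\delta$ on $X$, for a single $p$. Use the new coordinates
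\[
    \xi=\delta^{-1}\big(x+\beta_0'(p)+\beta'(p)y\big),\qquad y,\qquad\delta^{-2}\big(\lambda_p-\beta_0(p)\big).
\]
By \eqref{legendre}, $x-\chi(p,y)=\delta\xi+O(\delta^2)$. Hence $|\xi|\leq C$ on $X$. The same Taylor expansion shows that the new graphing function is holomorphic and $O(1)$ on $\D_{C+1}\times\D_3$. Its Hessian determinant is $\delta^{-2}\det H$.

Thus we may assume that $\pi(X)$ is bounded, and that $\varphi=O(1)$ and $|\det H|\asymp1$ within complex distance $1$ of $\pi(X)$. If $\delta>c$, this was already true after Step 2.

\medskip

\noindent{\bf Step 4: rescaling to a model.}

Split $\pi(X)$ into squares of side $c\e^3$, and keep one. Rescale parabolically by $\e^{-3}$ about one of its points. Then normalize the quadratic part to $Q$, by a linear map of bounded distortion and possibly a change of sign. Now $\pi(X)\subset[-\frac14,\frac14]^2$, and $D^3\varphi=O(\e^3)$ on a bidisc of radius $c\e^{-3}$.

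If $Q=xy$, then on such a bidisc $k$ is holomorphic and algebraic of bounded degree, and it is pure by $(*)$. Lemma \ref{harnack-lem} gives $k=(1+O(\e^2))k(0)$ on $B(0,1/\e)$. The same holds for the other null direction. So $\varphi$ is an $\e$-model once $\e$ is small in terms of $m$, and Proposition \ref{main-prop} yields \eqref{main-weighted}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main-prop}]
Let $f$ be extremal, and put $K=K(X)$. If $Q$ is definite, Proposition \ref{key-prop} gives $K\ll\log(2N)+\e^{100}K$, which suffices. So assume that $Q=xy$.

\medskip

\noindent{\bf Step 1: rescaling along an asymptotic direction.}

Let $p\in[-10,10]^2$, $0<\ell\leq1$ and $0<\alpha\leq8$, with $\alpha\geq|\kappa|\ell$. Define
\[
    T(\xi,\eta)=T_{p,\ell,\alpha}(\xi,\eta)=p+\ell\xi\,e(p)+\alpha\ell\eta\,(0,1),\qquad\varphi_T=\frac{\varphi\circ T}{\alpha\ell^2}.
\]
Put $\lambda=\kappa\ell/\alpha\in[-1,1]$. We claim that, if $\e$ is small in terms of $A$, then on $[-A,A]^2$,
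\begin{equation}\label{cubic}
    \sigma\circ T-\sigma(p)=O_A(\alpha),\qquad D^n\big(\varphi_T-\xi\eta-\lambda\xi^3/6\big)=O_A(\e)\quad(n=2,3).
\end{equation}

Differentiating $H(e,e)=0$ gives $\sigma_y=O(\e)$ and, by \eqref{flecnode}, $e\cdot\nabla\sigma=O(|\kappa|)$. So $s=\sigma\circ T-\sigma(p)$ satisfies $|\nabla s|\ll\alpha+\e|s|$. Since $s(0)=0$, the first estimate follows. Consequently,
\[
    \partial_\xi^3\varphi_T=\frac\ell\alpha\big(k\circ T+O(\e|s|)\big)=\lambda+O_A(\e).
\]
Every other third derivative involves $\partial_\eta$, which supplies a factor $\alpha$, so it is $O(\e)$. At the origin, the Hessian of $\varphi_T$ is within $O(\e)$ of that of $\xi\eta$. This proves \eqref{cubic}. Since $\det T=\alpha\ell^2$, the chain rule also gives
\begin{equation}\label{tau-scaling}
    \tau_\varphi(Ta,Tb)=\alpha\ell^2\,\tau_{\varphi_T}(a,b).
\end{equation}

\medskip

\noindent{\bf Step 2: the shape of a parallelogram.}

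The parallelograms with $t=u=0$ have total weight at most $1$. By symmetry, it suffices to consider those with
\[
    \ell_0:=|t_1|=\max\{|t_1|,|t_2|,|u_1|,|u_2|\}>0.
\]
For such $P=(a,t,u)$, put
\[
    \alpha_0=\alpha_0(a,t)=|t_2/t_1-\sigma(a)|+|\kappa|\ell_0,\qquad
    \alpha_1=\max\{\alpha_0,|u_2-\sigma(a)u_1|/\ell_0\}\leq2.
\]
We first show that
\begin{equation}\label{short-side}
    \alpha_1\leq2\alpha_0.
\end{equation}
Suppose that $\alpha_1>\alpha_0$, and let $\tilde t,\tilde u$ be the sides in the coordinates given by $T_{a,\ell_0,\alpha_1}$. Then $|\tilde t_1|=|\tilde u_2|=1$, $|\tilde u_1|\leq1$, and $|\tilde t_2|+|\lambda|=\alpha_0/\alpha_1$. The alternating sum of $\varphi_T$ over the vertices vanishes. So \eqref{cubic} gives
\[
    \tilde t_1\tilde u_2+\tilde t_2\tilde u_1+\tfrac12\lambda\tilde t_1\tilde u_1(\tilde t_1+\tilde u_1)=O(\e).
\]
Hence $1\leq\alpha_0/\alpha_1+O(\e)$, which proves \eqref{short-side}.

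If $\alpha_0=0$, then $\kappa=0$ and $e\cdot\nabla\sigma\equiv0$. The integral curves of $e$ are then disjoint straight segments along which $\varphi$ is affine. By \eqref{short-side}, $P$ lies over one of them. Such parallelograms have total weight at most $L(X)$.

If $\alpha_0>0$, use the coordinates given by $T_{a,\ell_0,\alpha_0}$. In them $|\tilde t_1|=1$ and $|\tilde t_2|+|\lambda|=1$. For the points $0$ and $\tilde t$, \eqref{cubic} gives $\pm w=(\tilde t_1,-\tilde t_2-\lambda/2)+O(\e)$, and so
\[
    \tau_{\varphi_T}(0,\tilde t)=\max\{|2\tilde t_2+\lambda|,|2\tilde t_2|\}+O(\e)\asymp1.
\]
By \eqref{cubic} and \eqref{short-side}, we also have $\alpha_0(a+u,t)\ll\alpha_0(a,t)$. Moreover $\alpha_0(a+u,t)\neq0$, by the previous paragraph. We can therefore apply the same reasoning to $(a+u,t,-u)$, and the two quantities are comparable. By \eqref{tau-scaling},
\begin{equation}\label{both-sides}
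    \tau_\varphi(a,a+t)\asymp\tau_\varphi(a+u,a+u+t)\asymp\alpha_0\ell_0^2.
\end{equation}

\medskip

\noindent{\bf Step 3: summation and finishing the proof.}

Consider the maps $T_{p,\ell,\alpha}$ of Step 1 for which $\ell,\alpha$ are powers of two and $p\in\ell\Z\times\alpha\ell\Z$. For bounded $\xi$, the function $y\mapsto y+\ell\xi\sigma(p_1,y)$ has derivative $1+O(\e)$. So, for fixed $\ell$ and $\alpha$, the sets $T([-1,1]^2)$ cover $\pi(X)$, and the sets $T([-A,A]^2)$ have overlap $O_A(1)$.

To each $P$ with $\alpha_0>0$, assign one of these maps with
\[
    \ell_0\leq\ell<2\ell_0,\qquad2\alpha_0\leq\alpha<4\alpha_0,\qquad\pi(a)\in T([-1,1]^2).
\]
By \eqref{cubic} and \eqref{short-side}, $P$ lies over $T([-A,A]^2)$ for an absolute constant $A$. We fix $A$ and then $\e_0$.

Partition $[-A,A]^2$ into squares of a small side $\delta$. Call a pair of squares \emph{separated} if $\tau_{\varphi_T}\geq c$ and $|\xi-\xi'|\geq1/4$ throughout their product. The function $\tau_{\varphi_T}$ is $O(1)$-Lipschitz. So by \eqref{both-sides}, for a suitable absolute $c$, both $t$-sides of any $P$ assigned to $T$ join separated pairs.

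Let $U,V$ run over the parts of $X$ lying over the images of separated pairs. There are $O(\delta^{-4})$ such pairs. By Corollary \ref{bilinear-cor}, the weight assigned to $T$ is at most
\[
    \Big\|\sum_{U,V}d_{U,V}\Big\|^2\ll\delta^{-4}K^{1/2}\big(\log(2N)+\delta^{100}K\big)^{1/2}\sum_{U,V}\mu(U)\mu(V).
\]
If $(a,b)\in U\times V$, then $|a_1-b_1|\asymp\ell$ and $\tau_\varphi(a,b)\asymp\alpha\ell^2$. So the pair $(a,b)$ determines $\ell$ and $\alpha$, and then $T$, up to $O(1)$ choices. Hence $\sum_T\sum_{U,V}\mu(U)\mu(V)\ll1$, and
\[
    K\ll1+L(X)+\delta^{-4}K^{1/2}\big(\log(2N)\big)^{1/2}+\delta^{46}K.
\]
Taking $\delta$ to be a small absolute constant, we conclude that $K\ll L(X)+\log(2N)$.
\end{proof}

\end{document}
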